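\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Ff}{\mathcal F}
\newcommand{\Gg}{\mathcal G}
\newcommand{\Tt}{\mathcal T}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Qq}{\mathbb Q}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\Kk}{\mathbb K}
\newcommand{\Kb}{\overline{\mathbb K}}
\newcommand{\bP}{\mathbf P}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Nonvanishing for nef anticanonical divisors]{Nonvanishing for varieties with nef anticanonical divisors and Albanese morphisms of relative dimension at most three in positive characteristic}
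\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a nef anticanonical divisor on a smooth projective variety in any characteristic $p>0$ has an effective multiple if the Albanese morphism has relative dimension at most three. The fibers may be non-normal or non-reduced. The same holds in any relative dimension if the divisor is semiample or big on the generic fiber. In relative dimension one, the least effective multiple is $1,2,3,4$ or $6$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A smooth projective variety $X$ with $-K_X$ nef is expected to be locally a product over its Albanese variety, and to satisfy the nonvanishing $\kappa(X,-K_X)\ge0$. Over the complex numbers, the first property is a theorem of Cao \cite{Cao19}. For threefolds the second was established in \cite{BP04,LMPTX22,Mul23}. M\"uller \cite{Mul23} connects the two properties through an equivariant nonvanishing theorem on the fiber.

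In characteristic $p$, the fibers of the Albanese morphism $a_X$ can be non-normal and even non-reduced. Ejiri and Patakfalvi \cite{EP23} showed that $a_X$ is nevertheless surjective, and Chen, Wang and Zhang \cite{CWZ23,CWZ24} studied one-dimensional fibers. Gao, Li and Zhang \cite[Theorems 1.1 and 1.2]{GLZ25} then described $X$ and proved
\[
h^0(X,\Oo_X(-2K_X))>0
\]
when $a_X$ has relative dimension one and $K_X\not\equiv0$, assuming resolution of singularities in lower dimensions. Fan and Zhang \cite{FZ26} have since extended the structural part of this result to every relative dimension. They also show that $-K_X$ is semiample if it is numerically equivalent to a semiample divisor. That hypothesis already fails for some ruled surfaces over elliptic curves. Our purpose is to extend the nonvanishing part of \cite{GLZ25}, under the following assumptions.

\medskip
\begin{quotation}
\noindent{\bf (Setting $*$)} $X$ is a smooth projective variety over an algebraically closed field $k$ of characteristic $p>0$, and $-K_X$ is nef. We write $f=a_X\colon X\to A$ for the Albanese morphism, $X_\eta$ for its generic fiber, and $r=\dim X-\dim A$.
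\end{quotation}
\medskip

\begin{theorem}\label{thm:main}
In {\bf (Setting $*$)}, if $r\le3$, then $h^0(X,\Oo_X(-mK_X))>0$ for some $m>0$.
\end{theorem}

There is no restriction on $p$, on $\dim X$, or on the singularities of the fibers. The variety $A$ may be a point.

\begin{corollary}
In every positive characteristic, $\kappa(X,-K_X)\ge0$ holds for all smooth projective threefolds with $-K_X$ nef. It also holds for all such fourfolds with nontrivial Albanese variety.
\end{corollary}

The results of \cite{FZ26} yield a semi-abelian variety $G$ acting faithfully on $X$, with $A=G/H$ for an affine subgroup scheme $H$ (Proposition \ref{prop:homog}). Let $T$ be the maximal torus of $G$, and let $H_d$ be the diagonalizable part of $H$.

\begin{theorem}\label{thm:kappa}
In {\bf (Setting $*$)}, with $r$ arbitrary, suppose that $-K_{X_\eta}$ is semiample or big. Then
\[
\kappa(X,-K_X)=\kappa(X_\eta,-K_{X_\eta})-\dim T\ge0 .
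\]
\end{theorem}

\begin{theorem}\label{thm:curve}
In {\bf (Setting $*$)}, suppose that $r=1$. Let $m(X)$ be the least $m>0$ with $h^0(X,\Oo_X(-mK_X))>0$.

(i) If $K_X\not\equiv0$, then $m(X)=2$ when $H_d\cong\mu_2\times\mu_2$, and $m(X)=1$ otherwise.

(ii) If $K_X\equiv0$, then $m(X)\in\{1,2,3,4,6\}$. In particular $12K_X\sim0$.
\end{theorem}

Part (i) determines when the factor $2$ of \cite{GLZ25} is needed. The bound in (ii) is optimal and holds in every dimension. It should be compared with the relation $432K_X\sim0$, proved in \cite{CWZ24} for terminal $\Qq$-factorial threefolds with $K_X\equiv0$ and $r=1$. We do not prove nonvanishing for $r\ge4$ in general, and we give no uniform bound on $m$ for $r=2,3$.

The paper is arranged as follows. Section \ref{sec:pre} contains lemmas on surfaces and threefolds. Section \ref{sec:related} recalls the theorem of Fan and Zhang and reduces the problem to finding invariant sections on a fiber, as in \cite{Mul23}. Section \ref{sec:one} proves Theorem \ref{thm:curve}. Section \ref{sec:torus} proves Theorem \ref{thm:kappa}, and proves Theorem \ref{thm:main} when $r\le2$ or $T$ is nontrivial. Section \ref{sec:three} treats the remaining case. There, a counterexample would have $\chi(\Oo_{X_\eta})\le0$. This forces the singularities of the geometric generic fiber to produce a pencil of surfaces, which we use to reach a contradiction.

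\section{Preliminary}\label{sec:pre}

\subsection{Notation and convention}
All fields have characteristic $p$. Our theorems are unaffected by extending $k$, so we take $k$ uncountable. Varieties are integral, and $K(Y)$ is the function field of $Y$. An open set is \emph{big} if its complement has codimension at least two. We write $\Fr$ for the absolute Frobenius. We often denote a divisor and its pullbacks by the same letter, and we put $R(Y,L)=\bigoplus_{m\ge0}H^0(Y,mL)$. Resolution of singularities is used only in dimension at most three \cite{CP09}.

A $\Qq$-Cartier divisor is \emph{$\Qq$-effective} if a positive multiple has a nonzero section. It is \emph{num-effective} if it is numerically equivalent to a $\Qq$-effective divisor. The Iitaka dimension is invariant under surjective morphisms of normal projective varieties. Num-effectivity is invariant under generically finite surjective morphisms of smooth projective surfaces.

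We say that a variety $Y$ over an algebraically closed field has \emph{no irregularity} if every rational map from $Y$ to an abelian variety is constant. This property passes to varieties dominated by $Y$ and to algebraically closed extensions of the ground field. By composing with Frobenius, it also passes to purely inseparable extensions of $K(Y)$. If such a $Y$ is normal and projective, then $\dim\Pic(Y)=0$, so num-effective divisors on $Y$ are $\Qq$-effective.

\subsection{Foliations and inseparable base change}
Let $Y$ be a normal variety over an algebraically closed field. Let $\Ff\subset\Tt_Y$ be a foliation, that is, a saturated subsheaf closed under brackets and $p$-th powers. By \cite{Eke87}, the quotient $\pi\colon Y\to Y/\Ff$ gives a canonical exact sequence of vector bundles on a big open set,
\begin{equation}\label{eq:eke}
0\to\Ff\to\Tt_Y\to\pi^*\Tt_{Y/\Ff}\to\Fr^*\Ff\to0 .
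\end{equation}
In particular,
\begin{equation}\label{eq:can}
\pi^*K_{Y/\Ff}\sim K_Y-(p-1)\det\Ff .
\end{equation}

\begin{theorem}[{\cite[Theorem 1.1]{Tan18}, \cite[Theorem 1.1]{JW21}}]\label{thm:JW}
Let $V$ be a normal projective variety over a field $\Kk=H^0(V,\Oo_V)$, and let $Y$ be the normalization of $(V_{\Kb})_\red$. Then $K_V|_Y\sim K_Y+\Delta$ for an effective Weil divisor $\Delta$. If $V$ is not geometrically reduced, then $|\Delta|$ has a nonzero movable part.
\end{theorem}

\subsection{Intersection forms and cohomology}

\begin{lemma}\label{lem:three}
Let $L$ be a nef Cartier divisor on a normal projective threefold $Y$ over an infinite field.

(1) Put $Q(D,D')=D\cdot D'\cdot L$. If $Q(N,N)=0$ and $N$ is not in the kernel of $Q$, then $Q$ is negative semidefinite on $N^\perp$.

(2) If $\nu(L)=2$, then $h^2(Y,mL)$ is bounded for $m\ge0$.

(3) If $\nu(L)=2$ and $K_Y\cdot L^2<0$, then $L$ is $\Qq$-effective.
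\end{lemma}

\begin{proof}
(1) Since $L$ is a limit of ample classes, the Hodge index theorem shows that $Q$ has at most one positive eigenvalue. The assertion follows by linear algebra.

(2) Choose an integral ample divisor $S$ with $H^2(Y,mL+S)=0$ for all $m\ge0$, by Fujita vanishing. Then $h^2(Y,mL)\le h^1(S,mL+S)$. As $L|_S$ is big, we can write $jL|_S\sim\Theta+E$, with $E$ effective and $\Theta$ as ample as we wish. Fujita vanishing on $S$ then gives $h^1(S,mL+S)\le h^1(E,mL+S)$ for $m\ge j$. The last number is bounded, because $L$ is nef on the curve $E$.

(3) This follows from (2) and $\chi(Y,mL)=-\frac14(K_Y\cdot L^2)m^2+O(m)$.
\end{proof}

The next proof uses the additive polynomial argument of Mumford and Totaro; compare \cite[Lemma 4.1]{Tot09}.

\begin{lemma}\label{lem:inj}
Let $V$ be a normal projective variety over $\Kk$, and let $U\subset V$ be open with $H^0(U,\Oo_U)=\Kk$. Then $H^1(V,\Oo_V)\to H^1(U,\Oo_U)$ is injective.
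\end{lemma}

\begin{proof}
On an affine cover $\{V_i\}$, a class $\xi$ in the kernel is represented by a cocycle $\varphi_i-\varphi_j$ with $\varphi_i\in\Oo(U\cap V_i)$. The Frobenius iterates of $\xi$ are linearly dependent. Hence there are a monic additive polynomial $\Phi$ over $\Kk$ and functions $\psi_i\in\Oo(V_i)$ such that the $\Phi(\varphi_i)-\psi_i$ glue to a regular function on $U$. This function is constant, so $\varphi_i$ is integral over $\Oo(V_i)$. By normality $\varphi_i$ is regular on $V_i$, and $\xi=0$.
\end{proof}

\subsection{Nef divisors of square zero on surfaces}
We need a standard consequence of the classification of surfaces.

\begin{lemma}\label{lem:surface}
Let $S$ be a smooth projective surface over an algebraically closed field. Let $L\not\equiv0$ be a nef $\Qq$-divisor with $L^2=0$ and $K_S\cdot L\le0$. Then one of the following holds.

(a) $L$ is $\Qq$-effective.

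(b) $L$ is numerically proportional to a fiber of a fibration of $S$ over a curve.

(c) There is a birational morphism $S\to\bP$ to a $\Pp^1$-bundle over an elliptic curve, with $L\equiv-cK_{\bP}$ for some $c>0$. Moreover $-K_\bP$ is $\Qq$-effective.

\noindent In particular, $L$ is num-effective.
\end{lemma}

\begin{proof}
If $K_S\cdot L<0$ or $\chi(\Oo_S)>0$, Riemann--Roch gives (a). So assume $K_S\cdot L=0$ and $\chi(\Oo_S)\le0$. After contractions, we may assume that no $(-1)$-curve is $L$-trivial.

Suppose $\kappa(S)\ge0$. Then $K_S\cdot L=0$ forces $S$ to be minimal, and $K_S\equiv cL$ by the index theorem. If $c>0$, the Iitaka fibration gives (b). If $c=0$, then $S$ is abelian, or it is (quasi-)bielliptic with Picard number two and two fibrations \cite{BM77}. Again (b) holds.

Otherwise $S$ is ruled over a curve $E$ of genus $g\ge1$. Let $\ell$ be a fiber and $d=L\cdot\ell$. If $d=0$ we have (b), so let $d>0$. Contract $S$ to a $\Pp^1$-bundle $\bP$, with total exceptional curves $E_i$, and write
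\[
L\equiv-\tfrac d2K_{\bP/E}+b\ell-\textstyle\sum m_iE_i,\qquad 0\le m_i\le d.
\]
From $L^2=0$ we get $2bd=\sum m_i^2$. Hence
\[
0=K_S\cdot L=(2g-2)d+\textstyle\sum m_i(1-m_i/d).
\]
A reducible fiber would contain a $(-1)$-curve of $L$-degree at most $d/2$. Contracting it first would give some $0<m_i<d$, which is impossible. Thus $S=\bP$, $g=1$ and $b=0$. Since $-K_\bP$ is nef, $|-2K_\bP|\ne\emptyset$; see for instance \cite[Theorem 1.1]{GLZ25}.
\end{proof}

\section{Related results and first consequences}\label{sec:related}

\subsection{Two results on nef divisors}
In this subsection, $Z$ is a smooth projective variety over an algebraically closed field and $L$ is a nef Cartier divisor on $Z$.

\begin{theorem}[{\cite[Theorem 1.1]{Du26}}]\label{thm:Du}
Suppose that $\dim Z\ge2$, $\nu(L)=1$, and $L$ is not num-effective. Then $h^1(Z,P(-mL))$ is bounded, independently of $m\ge1$ and of the numerically trivial line bundle $P$.
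\end{theorem}

\begin{theorem}[{\cite[Theorem 3.2]{Lan04}}]\label{thm:Bog}
Suppose that $\dim Z=3$ and $L^2\not\equiv0$. Let $\mathcal E$ be a vector bundle of rank $n$ that is strongly slope semistable with respect to $L^2$. Then $\bigl(2n\,c_2(\mathcal E)-(n-1)c_1(\mathcal E)^2\bigr)\cdot L\ge0$.
\end{theorem}

\subsection{Homogeneity of the Albanese morphism}
From now on we work in (Setting $*$). We put $L=-K_X$ and $F=f^{-1}(0)$.

\begin{theorem}[{\cite[Corollary 1.3 and Theorem 4.1]{FZ26}}]\label{thm:FZ}
We have $f_*\Oo_X=\Oo_A$. There is an $f$-ample Cartier divisor $B$ such that $f_*\Oo_X(nB)$ is a numerically flat vector bundle for all $n\ge0$.
\end{theorem}

The next proposition restates this theorem in the language of Brion \cite{Bri09,Bri11}.

\begin{proposition}\label{prop:homog}
There are a semi-abelian variety $G$ with $H^0(G,\Oo_G)=k$, acting faithfully on $X$, and a surjective homomorphism $G\to A$ with affine kernel $H$, such that $X\cong G\times^HF$ over $A=G/H$.
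\end{proposition}

\begin{proof}
We may assume that $\mathcal R=\bigoplus_nf_*\Oo_X(nB)$ is generated in degree one, with relations in degrees at most $n_0$. After an isogeny $A'\to A$, its pieces of degree at most $n_0$ become direct sums of elements of $\Pic^0(A')$ \cite[Theorem 3.2]{FZ26}. Composing with multiplication by an integer, we may assume that these elements generate a free abelian group. Let $G'$ be the extension of $A'$ by a torus defined by this group. Then $H^0(G',\Oo_{G'})=k$ \cite[Section 2]{Bri09}, and these line bundles become trivial on $G'$.

Maps between trivial bundles on $G'$ are constant. So the pullback of $\mathcal R$ to $G'$ is $R\otimes\Oo_{G'}$, where $R$ is its algebra of global sections. The kernel $H'$ of $G'\to A$ acts on $R$, and descent gives $X\cong G'\times^{H'}\operatorname{Proj}R$. Let $G$ be the quotient of $G'$ by the kernel of its action on $X$.
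\end{proof}

The maximal torus $T$ of $G$ lies in $H$, and $H/T$ is finite. We have $H=H_d\times H_u$ with $H_d$ diagonalizable and $H_u$ unipotent. The line bundle $L=\det\Tt_X$ has a natural $G$-linearization.

Put $\Kk=K(A)$ and $V=X_\eta$. Thus $V$ is a regular projective variety with $H^0(V,\Oo_V)=\Kk$ and $L|_V=-K_V$. A $\Kb$-point of $G$ above $\eta$ gives an $H$-equivariant isomorphism
\begin{equation}\label{eq:form}
(V,L)_{\Kb}\cong(F,L)_{\Kb}.
\end{equation}
Let $V_s$ be the base change of $V$ to the separable closure of $\Kk$. Let $Y$ be the normalization of $(V_{\Kb})_\red$. Since $V_s$ is regular, the maps $Y\to V_{\Kb}\to V_s$ are universal homeomorphisms and $Y$ is $\Qq$-factorial. The torus $T$ acts on $Y$ with finite kernel.

\subsection{Anticanonical sections as invariants}

\begin{proposition}\label{prop:inv}
(i) $H^0(X,mL)\ne0$ if and only if $H^0(V,mL)^{H_d}\ne0$.

(ii) The ring $R(Y,L)^T$ is an integral extension of $R(X,L)\otimes_k\Kb$.
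\end{proposition}

\begin{proof}
As $H^0(G,\Oo_G)=k$, every linear representation of $G$ is trivial. Therefore
\[
H^0(X,mL)=H^0(X,mL)^G=H^0(F,mL)^H .
\]
A nonzero representation of $H_u$ has a nonzero invariant vector, so (i) follows from \eqref{eq:form}.

For (ii), the ring $R(F,L)^T$ is integral over $R(F,L)^H$, because $H/T$ is finite. The map $Y\to F_{\Kb}$ is a finite universal homeomorphism. So the kernel of $R(F_{\Kb},L)\to R(Y,L)$ consists of nilpotents, and every element of the target has a $p$-power in the image. The same holds for the weight zero parts. Finally, $R(X,L)\otimes\Kb$ is a domain, so it injects.
\end{proof}

\subsection{The normalized fiber}\label{sec:tower}
We recall the construction behind Theorem \ref{thm:JW}, keeping track of the action of $T$; compare \cite{JW21,EP23}. Let $A_i=A^{1/p^i}$, and let $X_i$ be the normalization of $(X\times_AA_i)_\red$. For $e\gg0$, the geometric generic fiber of $X_e\to A_e$ is $Y$.

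We have $X_i=X_{i+1}/\Gg_i$ for a foliation $\Gg_i$. The field $K(X_{i+1})$ is generated by $K(X_i)$ and $K(A_{i+1})$. Hence $\Gg_i$ injects into the pullback of $\Tt_{A_{i+1}}$, which is a trivial bundle. The torus $T$ acts on each $X_i$ over $A_i$. So a nonzero maximal minor of this injection is a $T$-invariant section of $(\det\Gg_i)^\vee$. Taking determinants in the canonical sequences \eqref{eq:eke} and restricting to $Y$, we get a $T$-equivariant isomorphism
\begin{equation}\label{eq:Delta}
\Oo_Y(-L)\cong\Oo_Y(K_Y+\Delta),\qquad \Delta\sim-(p-1)\sum_{i<e}\det\Gg_i|_Y ,
\end{equation}
where $\Delta$ is an effective $T$-invariant Weil divisor.

\begin{lemma}\label{lem:cover}
Suppose that no connected finite \'etale cover of $X$ has an Albanese variety of dimension greater than $\dim A$. Then $Y$ has no irregularity.
\end{lemma}

\begin{proof}
We have $Y\cong(F^\nu)_{\Kb}$, where $F^\nu$ is the normalization of $F_\red$. Suppose that there is a nonconstant rational map from $F^\nu$ to an abelian variety $A''$. It is $T$-invariant. So it induces a rational map $G\times^TF^\nu\dashrightarrow G/T\times A''$ whose image has dimension greater than $\dim A$.

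The variety $X'=G\times^{H^0}F$ is a connected \'etale cover of $X$, and $G\times^TF^\nu\to X'$ is finite and purely inseparable. After composition with a power of Frobenius, our map therefore descends to $X'$. This contradicts the hypothesis.
\end{proof}

\section{Albanese morphisms of relative dimension one}\label{sec:one}

By Proposition \ref{prop:inv}(i), only the linearly reductive group $H_d$ matters. We can therefore use a tame Riemann--Hurwitz formula, even if $V$ is geometrically non-reduced.

\begin{proof}[Proof of Theorem \ref{thm:curve}]
Suppose first that $T$ is nontrivial. Then $\mathbb G_m$ acts faithfully on the regular curve $V$. Thus $K(V)=\Kk(z)$ for a function $z$ of weight one, and $V\cong\Pp^1_\Kk$. The vector field $z\partial_z$ is $H_d$-invariant, because $H_d$ commutes with $\mathbb G_m$. Hence $m(X)=1$, as asserted.

Now let $T$ be trivial. Then $G\times F\to X$ is finite, and $L$ pulls back from $F$. So $K_X\equiv0$ if and only if $\deg K_V=0$. Let $\Lambda$ be the finite character group of $H_d$, and put $N=|\Lambda|$. Let $\pi\colon V\to C=V/H_d$ be the quotient. The curve $C$ is regular, and $H^0(C,\Oo_C)=\Kk$. Since the action is faithful, $K(V)$ is $\Lambda$-graded with all pieces of dimension one over $K(C)$.

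For a closed point $P\in C$ and a nonzero homogeneous $z\in K(V)$, put $w_P(z)=\operatorname{ord}_P(z^N)/N$. By normality, $z\in(\pi_*\Oo_V)_P$ if and only if $w_P(z)\ge0$. Reducing $w_P$ modulo $\Zz$ gives a homomorphism $v_P\colon\Lambda\to\Qq/\Zz$. Let $e_P$ be its order, and put
\[
B=\sum_P(1-1/e_P)P .
\]

The projection $\rho\colon K(V)\to K(C)$ to weight zero is an invariant section of $\pi_*\omega_{V/C}=\mathcal Hom(\pi_*\Oo_V,\Oo_C)$. For homogeneous $z$, the functional $z\rho$ is regular at $P$ if and only if $w_P(z)>-1$, that is, $w_P(z)\ge-1+1/e_P$. Hence $\omega_V\cong\pi^*\omega_C\otimes\Oo_V(\pi^*B)$ equivariantly, and
\[
H^0(V,mL)^{H_d}=H^0\bigl(C,\lfloor-m(K_C+B)\rfloor\bigr).
\]
Moreover $\deg(K_C+B)\le0$, with equality exactly when $K_X\equiv0$.

If $\deg K_C=0$, then $B=0$, $K_X\equiv0$ and $K_C\sim0$, so $m(X)=1$. Otherwise $C$ has arithmetic genus zero, and a divisor on $C$ has a section if and only if its degree is nonnegative. List the nonzero $v_P$, each repeated $\deg P$ times, as $v_1,\dots,v_n$, with orders $e_1,\dots,e_n$. Then $m(X)$ is the least $m>0$ with
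\begin{equation}\label{eq:deg}
(2-n)m+\sum_i\lfloor m/e_i\rfloor\ge0 .
\end{equation}

If $K_X\equiv0$, then $\sum(1-1/e_i)=2$. So $(e_i)$ is one of $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$, $(2,3,6)$, and \eqref{eq:deg} gives $m(X)=2,3,4,6$ respectively. This proves (ii).

For (i) we need two facts. First, $\sum v_i=0$, since $\operatorname{div}(z^N)$ has degree zero. Second, the $v_i$ generate $\Hom(\Lambda,\Qq/\Zz)$. Indeed, suppose they all vanish on the weight of $z$. Then $\sum w_P(z)P$ is an integral divisor of degree zero, hence equal to $\operatorname{div}(h)$ for some $h\in K(C)$. The function $z/h$ is regular on $V$, hence constant, so $z$ has weight zero.

Suppose $K_X\not\equiv0$. If $n\le2$, then $\Lambda$ is cyclic and $m(X)=1$. Otherwise $(e_i)$ is $(2,2,e)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$. As $v_1+v_2+v_3=0$, each $e_i$ divides the least common multiple of the other two. Only $(2,2,2)$ remains. In that case $\Lambda\cong(\Zz/2)^2$ and $m(X)=2$.
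\end{proof}

\begin{example}
For $p\ge5$, products of bielliptic surfaces with abelian varieties realize the orders $2,3,4,6$ in (ii).

For (i), let $F=\{x^2+y^2+z^2=0\}\subset\Pp^2$ with its action of $H=\mu_2^3/\mu_2$. Embed $H$ in an ordinary abelian surface $G$. The stack $[F/H]$ is the square root stack of a line at three points, so it is smooth. Hence the $G$-torsor $X=G\times^HF$ over it is smooth. Here $-K_X$ is nef, $A=G/H$ and $m(X)=2$. This works in every characteristic, and $f$ is inseparable when $p=2$.
\end{example}

\section{Torus-invariant anticanonical sections}\label{sec:torus}

\subsection{Weights at limit points}
The use of weights at fixed points to find invariant anticanonical sections comes from \cite{Mul23}. Since we have no control of the singularities of $Y$, we compute the weights on $X$.

\begin{lemma}\label{lem:weight}
Let $\lambda$ be a nontrivial one-parameter subgroup of $T$. For general $y\in Y$, it acts with positive weight on the fiber of $L$ at $\lim_{t\to0}\lambda(t)y$.
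\end{lemma}

\begin{proof}
A general $y$ maps to the open Bia\l ynicki-Birula cell of the smooth variety $X_{\Kb}$ \cite{BB73}. Along the corresponding fixed component, the weights of $\Tt_X$ are nonnegative and not all zero. Their sum is the weight of $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kappa}]
The divisor $L|_Y$ is semiample, or nef and big. So there is an effective $\Qq$-divisor $E$ on $Y$ such that $L-\varepsilon E$ is semiample for all small rational $\varepsilon>0$.

Fix a nontrivial $\lambda$ and a general $y$. Let $\phi\colon\mathbb A^1\to Y$ extend $t\mapsto\lambda(t)y$. By Lemma \ref{lem:weight}, $\phi^*L$ has a generator $u$ of weight $w>0$. The section $t^ju^m$ then has weight $mw-j$. For small $\varepsilon$ and divisible $m$, some section of $mL$ has a pullback that vanishes at $0$ to order $m\varepsilon\operatorname{ord}_0\phi^*E<mw$. Hence $R(Y,L)$ contains a nonzero element of positive $\lambda$-weight.

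Thus the $T$-weights of the domain $R(Y,L)$ lie in no closed half-space. They form a monoid, so they form a subgroup of finite index in the character group. Consequently every weight vector divides a nonzero invariant, and a ratio of two vectors of the same weight is a ratio of invariants. It follows that $R(Y,L)^T$ has nonzero elements of positive degree, and that
\[
\operatorname{trdeg}R(Y,L)^T=\operatorname{trdeg}R(Y,L)-\dim T .
\]
We conclude by Proposition \ref{prop:inv}(ii).
\end{proof}

\subsection{Quotients of dimension at most two}

\begin{proposition}\label{prop:git}
If $Y$ has no irregularity and $r-\dim T\le2$, then $\kappa(X,L)\ge0$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:inv}(ii), we need a nonzero invariant section of some $mL$ on $Y$. By \eqref{eq:Delta}, the kernel of the action of $T$ on $Y$ acts trivially on $L$. We divide $T$ by this kernel.

\smallskip
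\emph{Step 1: a quotient.} Let $\Theta$ be an ample $T$-linearized $\Qq$-divisor, and put $L_\varepsilon=L+\varepsilon\Theta$. Consider the convex hull of the weights of $L_\varepsilon$ at the fixed points in $\overline{Ty}$. The point $y$ is semistable exactly when $0$ lies in this hull, and stable exactly when $0$ lies in its interior.

Only finitely many stabilizers and fixed components occur. Twist $\Theta$ by a general rational character. Then, for all small $\varepsilon>0$, no point with a positive-dimensional stabilizer is semistable. Also the semistable locus $U$ is independent of small $\varepsilon$, and it consists of stable points. For very general $y$, Lemma \ref{lem:weight} applies to every $\lambda$. So $0$ is interior to the hull for $L$, and hence also for $L_\varepsilon$. Thus $U\ne\emptyset$.

Let $\pi\colon U\to Z$ be the geometric quotient. Then $Z$ is normal and projective, has dimension at most two, and has no irregularity. The divisors $L$ and $\Theta$ descend to $\Qq$-Cartier divisors $L_Z$ and $\Theta_Z$. Since $L_Z+\varepsilon\Theta_Z$ is ample for all small $\varepsilon>0$, the divisor $L_Z$ is nef.

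\smallskip
\emph{Step 2: $L_Z$ is $\Qq$-effective.} This is clear if $\dim Z\le1$, so let $\dim Z=2$. The variety $Y$ is equivariantly birational to $T\times Z$. Let $t_1,\dots,t_d$ be coordinates on $T$, and let $\omega$ be a nonzero rational $2$-form on $Z$. Then
\[
\theta=d\log t_1\wedge\dots\wedge d\log t_d\wedge\pi^*\omega
\]
is a nonzero invariant rational top form on $Y$.

We claim that $\operatorname{div}\theta\ge\pi^*\operatorname{div}\omega$ on $U$. An invariant prime divisor $E\subset U$ dominates a prime divisor $P\subset Z$. To check the claim along $E$, we may take $\omega=dx\wedge dx'$, where $x,x'$ are local coordinates and $P=\{x=0\}$. Then $\theta$ is $x$ times a wedge of logarithmic forms. Such a wedge has at most a simple pole along $E$, so $\theta$ is regular there. This proves the claim.

With \eqref{eq:Delta}, the claim gives $-L_Z\sim_\Qq K_Z+B$ for some $B\ge0$. Hence $K_Z\cdot L_Z\le0$. Either $L_Z$ is big, or it is numerically trivial, or Lemma \ref{lem:surface} applies on a resolution. In all cases $L_Z$ is $\Qq$-effective, because $Z$ has no irregularity.

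\smallskip
\emph{Step 3: extension.} Step 2 gives a nonzero invariant section $s$ of some $mL$ over $U$. Fix a nonzero invariant section $\tau$ of a multiple of $L_\varepsilon$. For each $j$, the product $s^j\tau$ is an invariant section over $U$ of a multiple of some $L_{\varepsilon'}$ with $0<\varepsilon'\le\varepsilon$. Since $Z$ is the Proj of the invariant ring of $L_{\varepsilon'}$, a power of $s^j\tau$ extends to $Y$. By normality, $s^j\tau$ has no poles. This holds for all $j$, so $s$ has no poles.
\end{proof}

\section{Albanese morphisms of relative dimension three}\label{sec:three}

\subsection{Setting}
We now prove Theorem \ref{thm:main}. Passing to a finite \'etale cover preserves $\kappa(X,L)$ and does not increase $r$. By Lemma \ref{lem:cover} and Proposition \ref{prop:git}, we may therefore assume that $Y$ has no irregularity, that $r=3$, and that $T$ is trivial. By Proposition \ref{prop:inv}(ii), it suffices to refute the following assumption, which is in force throughout this section:
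\begin{equation}\label{eq:absurd}
\text{$L$ is not $\Qq$-effective on $Y$.}
\end{equation}
Then $L$ is num-effective neither on $Y$ nor on $X$, and $H^0(V,mL)=0$ for $m>0$. In particular $\nu:=\nu(Y,L)$ is $1$ or $2$. Fix an ample Cartier divisor $\Theta$ on $Y$.

\subsection{The Euler characteristic and a pencil}
We have $\operatorname{ch}(\Oo_F)=[F]$ on $X$, and $L^3\cdot F=0$. Riemann--Roch on $X$ gives
\begin{equation}\label{eq:RR}
\chi(V,mL)=(2m+1)\chi(\Oo_V),\qquad \chi(\Oo_V)=\tfrac1{24}\,L\cdot c_2(X)\cdot F .
\end{equation}
By duality, $h^3(V,mL)=0$ for $m\ge0$.

\begin{lemma}\label{lem:chi}
The numbers $h^2(V,mL)$, $m\ge0$, are bounded, and $\chi(\Oo_V)\le0$.
\end{lemma}

\begin{proof}
The second assertion follows from the first and \eqref{eq:RR}. For $\nu=2$, the first is Lemma \ref{lem:three}(2).

Let $\nu=1$. Under the finite map $G\times F=X\times_AG\to X$, the divisor $L$ pulls back from $F$. Hence $\nu(X,L)=1$. The direct image of $\Oo_G$ on $A$ is an iterated extension of line bundles $P_j\in\Pic^0(A)$. Therefore
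\[
h^2(V,(m-1)L)=h^1(F,-mL)\le h^1(G\times F,-mL)\le\sum_jh^1(X,f^*P_j(-mL)),
\]
and Theorem \ref{thm:Du} applies.
\end{proof}

\begin{lemma}\label{lem:pencil}
We have $\kappa(Y,\Delta)\ge1$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:JW}, we may assume that $V$ is geometrically reduced. Then $\Delta$ is linearly equivalent to the conductor divisor of $Y\to V_{\Kb}$. Let $U$ be the smooth locus of $V$ over $\Kk$. A regular function on $U$ pulls back to a function on $Y$ with poles only along the conductor. So it suffices to show that $H^0(U,\Oo_U)\ne\Kk$.

Suppose otherwise. Since $U_{\Kb}$ is open in $Y$, Lemma \ref{lem:inj} shows that $H^1(V_{\Kb},\Oo)\to H^1(Y,\Oo)$ is injective. This is the tangent map of $\Pic(V_{\Kb})\to\Pic(Y)$. Hence
\[
h^1(\Oo_V)-h^2(\Oo_V)\le\dim\Pic(V_{\Kb})\le\dim\Pic(Y)=0,
\]
where the first inequality comes from the obstruction theory of line bundles. Thus $\chi(\Oo_V)\ge1$, contrary to Lemma \ref{lem:chi}.
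\end{proof}

If $F$ is normal, then $\Delta=0$ and the proof is already complete. This includes the case where $A$ is a point. The rest of the section deals with non-normal fibers.

\begin{lemma}\label{lem:nefred}
Suppose that a very general point of $Y$ lies on an $L$-trivial curve. Then $\nu=1$. Moreover, there are a dominant rational map $g\colon Y\dashrightarrow W$ to a smooth projective surface and a nef $\Qq$-divisor $L_W$ on $W$ with the following properties.

(1) $K(W)$ is algebraically closed in $K(Y)$, and $g$ contracts every $L$-trivial curve through a very general point.

(2) $L\sim_\Qq g^*L_W$ on the normalized graph of $g$.
\end{lemma}

\begin{proof}
Let $g$ be the nef reduction of $L$ \cite[Theorem 2.9]{CTX15}. It is a proper fibration over an open subset of its base, and the base has dimension one or two. If the dimension is one, a general fiber $S$ satisfies $S^2\cdot\Theta=S\cdot L\cdot\Theta=0$. By the index theorem $L$ is proportional to $S$, contrary to \eqref{eq:absurd}.

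So the generic fiber is a regular projective curve $C$, with $\deg L|_C=0$ and $K_C\sim-(L+\Delta)|_C$. Either $C$ has arithmetic genus zero, or $\Delta|_C=0$ and $K_C\sim0$. In both cases $L|_C\sim0$. After flattening $g$, the nef divisor $L$ is therefore $\Qq$-linearly equivalent to the pullback of a divisor $L_W$ \cite[Lemma 2.18]{Wit21}. We may then resolve the base. By \eqref{eq:absurd}, $L_W$ is not big. Hence $\nu=1$.
\end{proof}

\subsection{Numerical dimension one}
The combination of adjunction on horizontal divisors with Frobenius base change, used below, is modelled on \cite{Wit21,CWZ23}.

\begin{proposition}\label{prop:nu1}
The case $\nu=1$ does not occur.
\end{proposition}

\begin{proof}
\emph{Step 1: a fibration in rational curves.} By Lemma \ref{lem:pencil}, some $|j\Delta|$ has a movable part $M\ne0$, and $M^2\cdot\Theta\ge0$. If $\Delta\cdot L\cdot\Theta=0$, then $M\cdot L\cdot\Theta=0$. The index theorem then makes $L$ proportional to $M$, contrary to \eqref{eq:absurd}. Hence $-K_Y\cdot L\cdot\Theta=\Delta\cdot L\cdot\Theta>0$.

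For $t\gg0$, apply bend and break \cite[Theorem 5]{MM86} to general complete intersections of multiples of $\Theta+tL$ and $\Theta$. Through a general point we get a rational curve $C$ with
\[
(\Theta+tL)\cdot C\le6\,\frac{(\Theta+tL)^2\cdot\Theta}{-K_Y\cdot(\Theta+tL)\cdot\Theta}.
\]
The right side is bounded as $t\to\infty$, so $L\cdot C=0$ for large $t$. Thus Lemma \ref{lem:nefred} applies, and the very general fibers of $g$ are supported on rational curves. We have $L_W^2=0$, and $L_W$ is not num-effective. Lemma \ref{lem:surface} gives
\begin{equation}\label{eq:KW}
K_W\cdot L_W>0 .
\end{equation}
By the index theorem, $W$ is not covered by $L_W$-trivial curves.

Consider the normalized graph of $g$. Since $Y$ is $\Qq$-factorial, its exceptional locus over $Y$ is a union of divisors. Each of them is covered by contracted curves, and these map onto $L_W$-trivial curves of $W$. So the image of the exceptional locus is a finite union $Z_0$ of $L_W$-trivial curves. Put $W^\circ=W\setminus Z_0$. Then $g$ restricts to a proper morphism $Y^\circ\to W^\circ$ on an open subset of $Y$.

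\smallskip
\emph{Step 2: every prime divisor $D\subset Y$ dominating $W$ has $D^2\cdot L>0$.} Let $D_s$ be its image in the regular variety $V_s$. Let $D'$ be the normalization of $((D_s)_{\Kb})_\red$. A resolution of $D$ maps generically finitely onto both $D'$ and $W$. So $L$ is not num-effective on a resolution of $D'$, and Lemma \ref{lem:surface} gives $K_{D'}\cdot L>0$. Adjunction on $V_s$, together with Theorem \ref{thm:JW} for the normalization of $D_s$, gives
\[
0<K_{D'}\cdot L\le(D_s-L)|_{D'}\cdot L=D_s|_{D'}\cdot L .
\]
The last number is a positive multiple of $D^2\cdot L$.

\smallskip
\emph{Step 3: making the generic fiber smooth.} Let $Y\to Y_i$ be the finite purely inseparable morphism with $Y_i$ normal and $K(Y_i)=K(W)\cdot K(Y)^{p^i}$. Each $Y_i$ is $\Qq$-factorial, and the image $Y_i^\circ$ of $Y^\circ$ is proper over $W^\circ$. The generic fiber of $Y_i^\circ\to W^\circ$ is the normalization of the reduced $i$-th Frobenius twist of the generic fiber of $g$. Fix $e$ so large that this curve is smooth for $i=e$. By Step 1, it then has genus zero.

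Let $\mathcal N_i\subset(\Omega^1_{Y_i})^{\vee\vee}$ be the saturated subsheaf generically generated by $\Omega^1_W$, and put $N_i=\det\mathcal N_i$. Then $Y_{i+1}=Y_i/\mathcal N_i^\perp$. By \eqref{eq:can}, $K_{Y_{i+1}}$ pulls back to $pK_{Y_i}-(p-1)N_i$. Thus on $Y$ we have
\begin{equation}\label{eq:tower}
-K_{Y_e}\sim_\Qq p^e(L+\Delta)+(p-1)\sum_{i<e}p^{e-1-i}N_i .
\end{equation}

Let $x,y$ be a separating transcendence basis of $K(W)$. As $K(W)$ is algebraically closed in $K(Y_i)$, we have $dy\ne0$ on $Y_i$. So $\mathcal N_i$ has rank one or two. In rank one, the map $g^*\Omega^1_W\to\mathcal N_i$ defines a rational map $\gamma_i\colon Y\dashrightarrow\Pp(\Omega^1_W)$ over $W$.

We claim that $\gamma_i$ is dominant; this is the phenomenon observed in \cite{JW21}. Write $dx=c\,dy$ on $Y_i$. If $\gamma_i$ is not dominant, then $c$ is algebraic over $K(W)$, so $c\in K(W)$. A derivation $\partial$ of $K(Y_i)$ with $\partial y=1$ then preserves $K(W)$. Every derivation of $K(Y_i)$ restricts on $K(W)$ to a multiple of $\partial$, and in particular $\partial^p$ restricts to zero. So $\partial$ kills some $z\in K(W)\setminus K(W)^p$. Then $dz=0$ on $Y_i$, that is, $z\in K(Y_i)^p$. This is impossible, and the claim follows.

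\smallskip
\emph{Step 4: a decomposition of $K_W-K_{Y_e}$.} Choose a resolution $Y'\to Y$ on which $g$ and the $\gamma_i$ are morphisms. We work on $Y'$ with the form $Q$ of Lemma \ref{lem:three}. A divisor is \emph{vertical} if its support does not dominate $W$. Call it \emph{negligible} if it is supported over $Z_0$. Negligible divisors and $L$ lie in the kernel of $Q$.

Call a $\Qq$-divisor $P$ \emph{admissible} if
\begin{itemize}
\item $Q(P,P)\ge0$,
\item its degree $\deg P$ on a general fiber of $g$ is positive, and
\item it is nef on all but finitely many fibers over $W^\circ$.
\end{itemize}
For a divisor $B$ on $W$, we have
\begin{equation}\label{eq:QB}
Q(g^*B,g^*B)=0,\qquad Q(P,g^*B)=(\deg P)(B\cdot L_W).
\end{equation}
Take $B$ ample. By Lemma \ref{lem:three}(1), $Q(P_1-P_2,P_1-P_2)\le0$ whenever $\deg P_1=\deg P_2$. After rescaling, this gives $Q(P_1,P_2)\ge0$ for any admissible $P_1,P_2$. So positive linear combinations of admissible divisors are admissible.

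The pullback of a prime divisor $D\subset Y$ dominating $W$ is admissible. This follows from Step 2, since $D$ contains only finitely many curves lying in fibers over $W^\circ$. The pullback of any other prime divisor of $Y$ is effective and vertical. This describes the contribution of $\Delta$ to \eqref{eq:tower}.

If $\mathcal N_i$ has rank two, then $N_i\sim g^*K_W+E_i$ on $Y_i^\circ$, with $E_i\ge0$.

If $\mathcal N_i$ has rank one, the image of $g^*\Omega^1_W$ on $Y_i^\circ$ agrees in codimension one with $\Oo(N_i-E_i)$ for some $E_i\ge0$. Put $\xi_i=\gamma_i^*\Oo(1)$. Over $W^\circ$, the pullback of $N_i-E_i$ to $Y'$ is $\xi_i$ plus the fixed part of this relative linear system. The fixed part is effective and exceptional over $Y^\circ$, hence vertical. The divisor $\xi_i$ is $g$-nef and has positive degree. By \eqref{eq:KW},
\[
Q(\xi_i,\xi_i)=(\deg\gamma_i)(K_W\cdot L_W)>0,
\]
so $\xi_i$ is admissible.

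Substituting in \eqref{eq:tower}, we obtain, up to a negligible divisor,
\[
g^*K_W-K_{Y_e}\sim_\Qq P+U,\qquad P=P_0+a\,g^*K_W+p^eL .
\]
Here $U$ is effective and vertical, $a\ge1$, and $P_0$ is admissible. (The sum defining $P_0$ is nonempty, since the left side has positive degree.) By \eqref{eq:KW} and \eqref{eq:QB},
\begin{equation}\label{eq:pos}
Q(P,P)=Q(P_0,P_0)+2a(\deg P_0)(K_W\cdot L_W)>0 .
\end{equation}

Let $Y^\sharp$ be the normalized graph of $Y_e\dashrightarrow W$. Choose $b$ so large that the $\Qq$-Cartier divisor $K^+=K_{Y_e}+b\,g^*Z_0$ on $Y^\sharp$ is $K_{Y^\sharp}$ plus an effective vertical divisor. By Zariski's lemma on the components of a fiber, we can add a negligible divisor to $P$ so that $P$ becomes nef over the generic points of $Z_0$. We then subtract a large multiple of $g^*Z_0$ from $P$. These changes preserve \eqref{eq:pos}. After them, $P$ is nef on all but finitely many fibers of $g$, and
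\begin{equation}\label{eq:dec}
g^*K_W-K^+\sim_\Qq P+U
\end{equation}
holds on all of $Y'$ for an effective vertical $\Qq$-divisor $U$.

\smallskip
\emph{Step 5: comparison with a ruled surface.} Let $\Gamma\subset W$ be a general member of a very ample linear system. Let $\Sigma$ be the normalization of its preimage in $Y^\sharp$. The general fiber of $\Sigma\to\Gamma$ is $\Pp^1$. The threefold $Y^\sharp$ is smooth along the preimage of $\Gamma$, apart from finitely many points. By adjunction, $(K^+-g^*K_W)|_\Sigma$ is therefore $K_{\Sigma/\Gamma}$ plus an effective vertical divisor. This remains true on the minimal resolution of $\Sigma$.

Contract that resolution to a $\Pp^1$-bundle $\bP\to\Gamma$. Choose a smooth surface that maps generically finitely, and compatibly, onto both the resolution and the irreducible surface $g^{-1}(\Gamma)_\red\subset Y'$. On it, \eqref{eq:dec} gives
\[
-K_{\bP/\Gamma}\sim_\Qq P+U'
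\]
with $U'$ effective and contained in fibers over $\Gamma$. Both $P$ and $-K_{\bP/\Gamma}$ are nef on these fibers. Hence
\[
0=K_{\bP/\Gamma}^2=P^2+(P-K_{\bP/\Gamma})\cdot U'\ge P^2 .
\]
Thus $P^2\cdot g^*\Gamma\le0$ on $Y'$ for every ample class $\Gamma$. Letting $\Gamma$ tend to $L_W$ gives $Q(P,P)\le0$, which contradicts \eqref{eq:pos}.
\end{proof}

\subsection{Numerical dimension two}
Assume now that $\nu=2$. Degrees and slopes of sheaves on $Y$ are taken with respect to $L^2$. They can be computed on any big open set. The semistability arguments in the next proof are standard; compare \cite{MR83,Lan15}.

\begin{lemma}\label{lem:h1}
The numbers $h^1(V,mL)$, $m\ge0$, are bounded.
\end{lemma}

\begin{proof}
By \eqref{eq:RR} and Lemma \ref{lem:chi}, it suffices to show that $\chi(\Oo_V)\ge0$. We have $K_Y\cdot L^2=-\Delta\cdot L^2\le0$. Lemma \ref{lem:three}(3) and \eqref{eq:absurd} then give
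\begin{equation}\label{eq:zero}
K_Y\cdot L^2=\Delta\cdot L^2=0 .
\end{equation}

\emph{The sheaf $\Tt_Y$ is semistable.} If not, let $\Ff$ be the part of its Harder--Narasimhan filtration with positive slopes. It has rank one or two and degree $d>0$. The bracket $\bigwedge^2\Ff\to\Tt_Y/\Ff$ vanishes for degree reasons. In rank one, so does the $p$-th power map $\Fr^*\Ff\to\Tt_Y/\Ff$.

Suppose that $\Ff$ has rank two and that the $p$-th power map is nonzero. Its image $\mathcal B$ has degree at most $-d$, and its kernel $\mathcal A$ has degree at least $(p+1)d$. The canonical connection on $\Fr^*\Ff$ does not preserve $\mathcal A$, since otherwise Cartier descent would give a quotient of $\Ff$ of negative degree. So $\mathcal A\otimes\mathcal B^\vee$ maps nontrivially to $\Omega^1_Y$. This is impossible, because $\mu_{\max}(\Omega^1_Y)=d$.

Hence $\Ff$ is a foliation. The divisor $pL$ descends to $Y/\Ff$, and $K_{Y/\Ff}\cdot L^2<0$ by \eqref{eq:can}. Lemma \ref{lem:three}(3) now contradicts \eqref{eq:absurd}.

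\emph{The sheaf $\Tt_Y$ is strongly semistable.} Let $\mathcal E$ be semistable of rank three and degree zero, and suppose that $\Fr^*\mathcal E$ is unstable. Let $\mathcal A\subset\Fr^*\mathcal E$ be the part with positive slopes, and let $\mathcal B$ be the quotient. As above, we get a nonzero map $\mathcal A\otimes\mathcal B^\vee\to\Omega^1_Y$. One factor has rank one, so the source has positive minimal slope. This contradicts the semistability of $\Omega^1_Y$.

\emph{The bundle $\Tt_X|_Y$ is strongly semistable.} We use the notation of Section \ref{sec:tower}. Each $\Gg_i|_Y$ is a subsheaf of a trivial bundle. By \eqref{eq:Delta} and \eqref{eq:zero}, it has degree zero, so it is strongly semistable. On a big open set, $\Tt_{X_e}|_Y$ is an extension of a trivial bundle by $\Tt_Y$. Strong semistability of slope zero is preserved by extensions, by Frobenius pullback, and by torsion-free quotients of degree zero. Descending induction on $i$ in the sequences
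\[
0\to\Gg_i|_Y\to\Tt_{X_{i+1}}|_Y\to\Tt_{X_i}|_Y\to\Fr^*\Gg_i|_Y\to0
\]
proves the assertion.

The pullback of $\Tt_X|_Y$ to a resolution of $Y$ is still strongly semistable, since exceptional divisors have degree zero. Its first Chern class is $L$, and $L^3=0$. Theorem \ref{thm:Bog} gives $c_2(\Tt_X|_Y)\cdot L\ge0$. By \eqref{eq:form} and \eqref{eq:RR}, $\chi(\Oo_V)\ge0$.
\end{proof}

\begin{proposition}\label{prop:nu2}
The case $\nu=2$ does not occur.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:pencil} and \eqref{eq:zero}, there is a nonconstant $\varphi\in K(Y)$ whose zero and polar divisors have degree zero against $L^2$. Replacing $\varphi$ by a $p$-power, we may assume that $\varphi\in K(V_s)$.

\smallskip
\emph{Step 1: $L$ has Iitaka dimension zero on the generic member of the pencil.} Let $Y'\to Y$ be a resolution on which $\varphi$ is a morphism, and let $Y'\to B'$ be the Stein factorization. Then $B'\cong\Pp^1$, since $Y$ has no irregularity.

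Let $S$ be a fiber. For the form $Q$ on $Y'$, the class $L$ is isotropic and is not in the kernel. Both $S$ and $K_{Y'}$ lie in $L^\perp$, and $Q(S,S)=0$. Lemma \ref{lem:three}(1) gives $K_{Y'}\cdot S\cdot L=0$. The geometric generic fiber is integral, because the base is a curve. On its minimal resolution $\widetilde S$, adjunction gives
\[
L^2=0,\qquad K_{\widetilde S}\cdot L\le0 .
\]
By Lemma \ref{lem:nefred}, $Y$ is not covered by $L$-trivial curves. Hence $L|_{\widetilde S}\not\equiv0$ and $\kappa(\widetilde S,L)\le0$, and case (b) of Lemma \ref{lem:surface} is excluded. It remains to show that $L|_{\widetilde S}$ is $\Qq$-effective in case (c).

In that case, let $\pi\colon\widetilde S\to E$ be the ruling. Write $L\sim_\Qq-cK_\bP+\pi^*P$ with $P\in\Pic^0(E)_\Qq$. Both $\widetilde S$ and $\pi$ are canonical, so they are defined over a finite purely inseparable extension of $K(B')$. Spreading them out gives a morphism $\pi\colon Y''\to\mathcal E$. Here $Y''$ is a projective threefold with a generically purely inseparable morphism onto $Y'$, and $\mathcal E$ is a smooth projective surface fibered over a curve with geometric generic fiber $E$. The surface $\mathcal E$ has no irregularity.

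The divisor class $\pi_*(L^2)$ on $\mathcal E$ is nef and has degree zero on the fibers. By the index theorem it is numerically a multiple of a fiber, and hence $\Qq$-linearly so. Its restriction to $E$ is therefore torsion. This restriction equals $c^2\pi_*(K_{\bP/E}^2)+4cP=4cP$. Thus $L|_{\widetilde S}\sim_\Qq-cK_\bP$, which is $\Qq$-effective.

\smallskip
\emph{Step 2: conclusion.} Let $M_0$ and $M_\infty$ be the zero and polar divisors of $\varphi$ on $V_s$. By Lemma \ref{lem:three}(1), $M_0\cdot M_\infty\cdot L=M_0^2\cdot L\le0$. So $L$ is numerically trivial on $M_0\cap M_\infty$, which has dimension at most one.

Let $\mu\colon V^\sharp\to V_s$ be the normalized graph of $\varphi$, and let $h\colon V^\sharp\to B$ be the Stein factorization of $\varphi$. The sheaf $R^1\mu_*\Oo_{V^\sharp}$ is supported on $M_0\cap M_\infty$. The Leray spectral sequences give
\[
h^1(B,h_*\Oo(mL))\le h^1(V^\sharp,mL)\le h^1(V_s,mL)+h^0\bigl(V_s,R^1\mu_*\Oo_{V^\sharp}\otimes\Oo(mL)\bigr).
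\]
By Lemma \ref{lem:h1}, the right side is bounded.

By Step 1, $L$ has Iitaka dimension zero on the generic fiber of $h$. So we can write $L\sim_\Qq D+h^*N$, where $N$ is a $\Qq$-divisor on $B$ and $D$ is an effective $\Qq$-divisor whose support contains no whole fiber. For divisible $m$, the sheaf $h_*\Oo(mD)$ has rank one and therefore equals $\Oo_B$. Hence $h_*\Oo(mL)\cong\Oo_B(mN)$. Since $h^1(B,mN)$ is bounded, $\deg N\ge0$. The pullback of $N$ to $B'\cong\Pp^1$ is then $\Qq$-effective, and so is $L$ on $Y'$. This contradicts \eqref{eq:absurd}.
\end{proof}

Propositions \ref{prop:nu1} and \ref{prop:nu2} refute \eqref{eq:absurd}. This completes the proof of Theorem \ref{thm:main}. \qed

\end{document}
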